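\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rb}{\bar\rho}
\newcommand{\ub}{\bar u}
\newcommand{\mt}{\tilde\mu}
\newcommand{\nt}{\tilde\nu}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Av}{\mathsf A}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Wl}{W^{\rm lo}}
\newcommand{\Wh}{W^{\rm hi}}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\Li}[1]{\|#1\|_{L^\infty}}
\newcommand{\Lo}[1]{\|#1\|_{L^1}}
\newcommand{\ul}[1]{\|#1\|_{\rm ul}}
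\newcommand{\am}[1]{\|#1\|_{\rm am}}

\title{Global stability and exact decay rates of viscous compressible vortex sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study planar vortex sheets for the compressible Navier--Stokes equations on $\T^2\times\R$. The associated viscous wave is shown to be asymptotically stable for every amplitude, every Mach number and every initial thickness, including the discontinuous sheet itself. The admissible size of the perturbation does not depend on the thickness. For spatially periodic perturbations we determine the decay rate. It is exactly $t^{-1/2}$ if the two far fields exert different impulses on the layer, and it is $O(t^{-1})$ otherwise. Both cases occur, and the second rate is attained. The results follow from a theorem on arbitrary shear profiles of bounded variation, which also covers localized perturbations.
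\end{abstract}

\section{Introduction}

The density $\rho>0$, velocity $u$ and momentum $m=\rho u$ of a viscous barotropic gas satisfy
\begin{equation}\label{NS}
\p_t\rho+\dv m=0,\qquad \p_tm+\dv(m\otimes u)+\nabla p(\rho)=Lu,\qquad L:=\mu\Delta+(\mu+\lambda)\nabla\dv .
\end{equation}
We take $x=(x_\perp,x_3)\in\Omega:=\T^2\times\R$ with $\T=\R/\mathbb Z$, and assume $\mu>0$ and $\mt:=2\mu+\lambda>0$. A density $\rb>0$ is fixed. The pressure is smooth with $c^2:=p'(\rb)>0$; an example is $p=\rho^\gamma$, $\gamma>1$. Put $\nu=\mu/\rb$ and $\nt=\mt/\rb$.

In a suitable frame, a planar vortex sheet is the steady Euler flow $(\rb,\operatorname{sgn}(x_3)\ub)$ with $\ub=(\ub_1,\ub_2,0)$. It suffers from the Kelvin--Helmholtz instability, except in a two-dimensional supersonic regime \cite{Miles,FM}, where it is stable for a short time \cite{CS}.

\textit{Viscous wave.} Viscosity spreads the sheet into the exact solution $(\rb,U)$ of \eqref{NS}, where
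\begin{equation}\label{wave}
U(x_3,t)=\ub\,\operatorname{erf}\Big(\frac{x_3}{2\sqrt{\nu(t+\Lambda)}}\Big),\qquad\Lambda\ge0 .
\end{equation}
The initial thickness is $\sqrt{\nu\Lambda}$, and for $\Lambda=0$ the initial value $U_0$ is the sheet itself. We first consider the periodic perturbations
\begin{equation}\label{icp}
(\rho,m)(x,0)=(\rb,\rb U_0(x_3))+(v_0,w_0)(x),\qquad \int_{\T^3}(v_0,w_0)\,dx=0 .
\end{equation}

Huang, Xin, Xu and Yuan \cite{HXXY} initiated the stability theory of \eqref{wave}. They allow any $\ub$, but require $\Lambda\ge\Lambda_0\gg1$ and $\nm{(v_0,w_0)}_{H^6}\le\e_0\Lambda^{-1/4}$. They state the decay rate $t^{-3/4}$ and regard it as optimal. For localized perturbations, again with $\Lambda\gg1$, they obtain the rate $t^{-1/2}$. Yuan and Zhao \cite{YZ} reach every fixed $\Lambda>0$ for localized perturbations, which may have a large planar tangential part, provided that the Mach number is small. Neither work covers $\Lambda=0$. For other contact waves, see \cite{LX,HXY} in one dimension and \cite{DHLX,HLWX,LL} in three. For shocks, periodic oscillations are known to produce a shift of the wave \cite{XYY,HY}.

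Here we remove all conditions on $\Lambda$ and on the Mach number, and we find the decay rate. Fix $\beta\in(0,\frac12)$, so that $H^3\subset C^{1+\beta}$. Write $f^\flat=\int_{\T^2}f\,dx_\perp$ for the zero mode and $f^\sharp=f-f^\flat$ for the non-zero mode. Let $U_\pm=U_0(\pm\infty)$, and let $(\rho_\pm,u_\pm)$ be the periodic solutions whose initial density and momentum are $(\rb+v_0,\rb U_\pm+w_0)$. The \textit{impulses} of the two far fields are
\begin{equation}\label{Pi}
\Pi_\pm:=\int_0^\infty\!\!\int_{\T^3}\big[\rho_\pm u_{3\pm}(u_\pm-U_\pm)+(p(\rho_\pm)-p(\rb))e_3\big]dx\,dt .
\end{equation}

\begin{Thm}\label{T1}
Let $\ub$ be arbitrary. There are $\e_0,C,\alpha>0$, independent of $\Lambda$, with the following property. If $\Lambda\ge0$ and $\e:=\nm{(v_0,w_0)}_{C^{1+\beta}(\T^3)}\le\e_0$, then \eqref{NS}, \eqref{icp} has a unique global solution in the class \eqref{class}. It is classical for $t>0$, and
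\begin{equation}\label{decay}
\Li{(\rho-\rb,u-U)(t)}\le C\e(1+t)^{-1/2},\qquad \Li{(\rho^\sharp,u^\sharp)(t)}\le C\e e^{-\alpha t}.
\end{equation}
Moreover, the following alternative holds.
\begin{itemize}
\item[(a)] If $\Pi_+\neq\Pi_-$, then $\Li{(\rho^\flat-\rb,u^\flat-U)(t)}\sim|\Pi_+-\Pi_-|\,t^{-1/2}$ for all large $t$.
\item[(b)] If $\Pi_+=\Pi_-$, in particular if $v_0=0$, then $\Li{(\rho-\rb,u-U)(t)}=O(t^{-1})$.
\end{itemize}
Suppose that $\ub\ne0$ and $p''(\rb)\ne0$. Then for each $\Lambda\geq0$ there are arbitrarily small smooth data in case (a). There are also arbitrarily small smooth data in case (b) with $\liminf_{t\to\infty}t\Li{u^\flat-U}>0$.
\end{Thm}

The form \eqref{wave} plays no role in the stability proof. Let $U_0:\R\to\R^2\times\{0\}$ be any function with
\begin{equation}\label{M}
\Li{U_0}+\operatorname{TV}(U_0)\le M,
\end{equation}
and put $U=e^{\nu t\p_3^2}U_0$. Then $(\rb,U)$ solves \eqref{NS}. Set
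\[
Q_j=\T^2\times[j,j+1],\qquad Df=f(\cdot+e_3)-f,\qquad \Av f(x_3)=\int_{x_3}^{x_3+1}f .
\]
We measure the perturbation $W_0=(\phi_0,\psi_0):=(\rho_0-\rb,\,m_0-\rho_0U_0)$ by
\begin{equation}\label{norm}
\begin{gathered}
\nm{W_0}_{\mathcal X}:=\nm{\phi_0}_{C^{1+\beta}}+\Li{(\psi_0,\dv\psi_0)}+\sum_{j\in\mathbb Z}\mathfrak d_j,\\
\mathfrak d_j:=\nm{D\phi_0}_{C^\beta(Q_j)}+\nm{D\psi_0}_{L^\infty(Q_j)}+\Big|\int_{Q_j}W_0\,dx\Big| .
\end{gathered}
\end{equation}
If this norm is finite, $W_0(\cdot+je_3)$ converges as $j\to\pm\infty$ to periodic functions $W_{0\pm}$ of mean zero. Let $(\rho_\pm,u_\pm)$ be the periodic solutions that arise from the perturbations $W_{0\pm}$ of $(\rb,U_\pm)$, and define $\Pi_\pm$ by \eqref{Pi}. Let $\Phi_0$ be the primitive of $\phi_0^\flat$ with $\Av\Phi_0(-\infty)=0$. The \textit{asymptotic mass} is
\begin{equation}\label{mass}
\mm:=\int_\R\Av W_0^\flat\,dx_3+\Big(0,\ \Pi_--\Pi_+-\int_\R\Phi_0\,dU_0\Big)\in\R^4 .
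\end{equation}

\begin{Thm}\label{T2}
For every $M>0$ there are $\e_0,C,\alpha>0$ such that, if \eqref{M} holds and $\e:=\nm{W_0}_{\mathcal X}\le\e_0$, then \eqref{NS} has a unique global solution in the class \eqref{class}. It is classical for $t>0$ and satisfies \eqref{decay} and
\begin{equation}\label{exact}
C^{-1}|\mm|\le\liminf_{t\to\infty}t^{\frac12}\Li{(\rho^\flat-\rb,u^\flat-U)}\le\limsup_{t\to\infty}t^{\frac12}\Li{(\rho-\rb,u-U)}\le C|\mm| .
\end{equation}
If $\mm=0$ and
\begin{equation}\label{exploc}
\sum_je^{\theta|j|}\big(\mathfrak d_j+|dU_0|([j,j+1])\big)<\infty\qquad\text{for some }\theta\in(0,1),
\end{equation}
then $\Li{(\rho-\rb,u-U)(t)}=O(t^{-1})$.
\end{Thm}

\begin{Rem}
By Theorem \ref{T1}, the exact rate for the data \eqref{icp} is never $t^{-3/4}$. In case (a), the $t^{-3/4}$ bound stated in \cite[Theorem 1.1]{HXXY} (we refer to the arXiv version) fails. The reason is that, after the Galilean transformations to rest, the two periodic solutions have the initial momenta $w_0\mp v_0\ub$, whereas \cite[Lemma 2.2]{HXXY} treats them as equal. They are equal when $v_0=0$, and then (b) improves the exponent from $\frac34$ to $1$. The constant in (b) depends on $\Lambda$ and on the data.
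\end{Rem}

\begin{Rem}
Theorem \ref{T2} contains the localized perturbations of \cite[Theorem 1.2]{HXXY}, now for all $\Lambda\ge0$; see Section \ref{S5}. A large planar perturbation of the tangential velocity, as in \cite{YZ}, can be included in $U_0$, at any Mach number. Our constants are not uniform in the Mach number, so we do not recover the incompressible limit of \cite{YZ}. Periodicity in $x_\perp$ is used throughout. The two-dimensional case is included by taking data independent of $x_1$.
\end{Rem}

We comment on the proof. Near $t=0$, the singular term $\p_3^2U$ drops out of the equation for $\dv u$, and this keeps the density in $C^{1+\beta}$. After a fixed time the vorticity of the layer is small; \cite{YZ} exploit the same spreading through an auxiliary flow. We construct no ansatz. Instead we estimate the differences between the solution and its translates. Tangential translations control the non-zero modes. The translation by $e_3$ shows that the stress generated by the oscillations has bounded variation after averaging, uniformly in the thickness.

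Several tools are borrowed. These are the effective viscous flux \cite{Hoff,Has}, damping estimates in the spirit of \cite{MZ}, and the compensating functional and $L^1$ theory for hyperbolic--parabolic systems \cite{Kaw,LZ}. The tangential unknown in \eqref{q} is the derivative of the variable $\mathbf Z_\perp$ of \cite{HXXY}.

\medskip
\textit{Notations.}
\begin{itemize}
\item $\tau=1+t$ and $\omega(t)=\tau^{-1/2}\log(2+t)$. Constants in $\lesssim$ and $\sim$ depend only on $M,\beta,\rb,p,\mu,\lambda$, unless stated otherwise. The exponent $\alpha>0$ may decrease finitely many times.
\item $\nm\cdot$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Omega)$. The norm of $B^s_{\infty,\infty}$, which is $C^s$ for non-integer $s>0$, is $\nm\cdot_s$.
\item $\ul f=\sup_j\nm f_{L^2(Q_j)}$, $\am f=\sum_j\nm f_{L^2(Q_j)}$ and $D_yf=f(\cdot+y)-f$.
\item A vector $(\phi,\psi)\in\R^4$ has the acoustic part $(\phi,\psi)_\parallel=(\phi,\psi_3)$ and the tangential part $(\phi,\psi)_\perp=(\psi_1,\psi_2)$.
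\item A \textit{weight} is a bounded smooth function $\eta(x_3)>0$ with $|\eta^{(k)}|\le C_k\eta$ for all $k$.
\end{itemize}

\textbf{Outline of the paper.} Section \ref{S2} sets up the perturbed systems and the linear estimates. Section \ref{S3} proves the a priori estimates. Theorem \ref{T2} is proved in Section \ref{S4} and Theorem \ref{T1} in Section \ref{S5}. The local theory is in the appendix.

\section{Reformulated Problems}\label{S2}

Assume \eqref{M}. For $k\ge0$,
\begin{equation}\label{Ub}
\Li{\p_3^kU}+\Lo{\p_3^{k+1}U}\lesssim t^{-k/2}.
\end{equation}
Put $\phi=\rho-\rb$, $\zeta=u-U$, $\psi=\rho\zeta$, $W=(\phi,\psi)$, $d=\dv\zeta$ and $\Lc=L/\rb$. Then \eqref{NS} becomes
\begin{equation}\label{pert}
\p_t\phi+u\cdot\nabla\phi=-\rho d,\qquad \p_t\zeta-\Lc\zeta=g:=-u\cdot\nabla\zeta-\zeta_3\p_3U-\nabla h+kLu,
\end{equation}
where $h=h(\phi)=\int_{\rb}^{\rho}p'(s)s^{-1}ds$ and $k=k(\phi)=1/\rho-1/\rb$. Since $\dv U=0$,
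\begin{equation}\label{deq}
\p_td-\nt\Delta d=\dv g=-\dv(u\cdot\nabla\zeta+\zeta_3\p_3U)-\Delta h+\nabla k\cdot Lu+\mt k\Delta d .
\end{equation}
Let $(\hat\phi,\hat\zeta)$ be a second solution, with a profile $\hat U$ that also obeys \eqref{M}. The differences $a=\hat\phi-\phi$, $z=\hat\zeta-\zeta$ and $B=\hat U-U$ satisfy
\begin{equation}\label{diff}
\begin{aligned}
\p_ta+u\cdot\nabla a&=-(z+B)\cdot\nabla\hat\phi-\rho\dv z-a\hat d,\\
\p_tz-\Lc z&=-u\cdot\nabla z-(z+B)\cdot\nabla\hat\zeta-z_3\p_3\hat U-\zeta_3\p_3B\\
&\quad-\nabla(\hat h-h)+kL(z+B)+(\hat k-k)L\hat u .
\end{aligned}
\end{equation}

Let $b=1-\beta/2$ and $\sigma=(1+b)/2<1$. We look for solutions that attain their data in the sense of distributions and satisfy, for each finite $T$, $\inf_{\Omega\times(0,T]}\rho>0$ and
\begin{equation}\label{class}
\sup_{0<t\le T}\Big(\nm\phi_{1+\beta}+\Li\zeta+t^{1+\beta/2}\nm\zeta_{2+\beta}+t^\sigma\nm d_{1+\beta}\Big)<\infty .
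\end{equation}
Set $X(t)=\nm\phi_{1+\beta}+\nm\zeta_{2+\beta}$ and $n_0=\nm{\phi_0}_{1+\beta}+\Li{(\zeta_0,\dv\zeta_0)}$. Note that $n_0\lesssim\e$.

\begin{Prop}[Local existence]\label{Ploc}
For each $T>0$ there are $\delta_T,C_T>0$ such that, if $n_0\le\delta_T$, then \eqref{pert} has a unique solution on $[0,T]$ in the class \eqref{class}, and the supremum in \eqref{class} is at most $C_Tn_0$. For two such solutions and any weight $\eta$,
\begin{equation}\label{Lip}
\sup_{t\le T}\big(\nm{\eta a}_\beta+\Li{\eta z}\big)\le C_T\big(\nm{\eta a_0}_\beta+\Li{\eta z_0}+(n_0+\hat n_0)\Li{\eta B_0}\big).
\end{equation}
Here $\delta_T$ and $C_T$ may depend on the constants $C_k$ of the weight.
\end{Prop}

The proof is in the appendix. The proposition can be restarted at any time $t_0>0$ at which $X(t_0)$ is small, since $U(t_0)$ satisfies \eqref{M}. We apply \eqref{Lip} to the solution and its translate by $e_3$, with $\eta=e^{-\langle x_3-j\rangle}$, and sum in $j$. Since $|DU_0|\le|dU_0|([j,j+2])$ on $Q_j$, we obtain
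\begin{equation}\label{DT}
\sup_{t\le T}\big(\Li W+\am{DW}\big)\le C_T\e\qquad\text{if $\e$ is small in terms of }T.
\end{equation}

\begin{Prop}[A priori estimates]\label{Pap}
There are $\delta,\e_0>0$ and $T_0\ge2$ such that, if $\e\le\e_0$ and a solution on $[0,T]$ satisfies $X\le\delta$ on $[T_0,T]$, then $X(t)\lesssim\e\tau^{-1/2}$ on $[1,T]$, uniformly in $T$.
\end{Prop}

\textit{Zero-mode system.} In conservative form, the perturbation solves
\begin{equation}\label{cons}
\begin{gathered}
\p_t\phi+U\cdot\nabla\phi+\dv\psi=0,\\
\p_t\psi+U\cdot\nabla\psi+\dv(\psi\otimes\zeta)+\nabla p+\psi_3\p_3U+\nu\phi\,\p_3^2U=L\zeta .
\end{gathered}
\end{equation}
Define $N[W]=N^0(W)^\flat+\p_3N^1(W)^\flat$, where
\[
N^0=-\psi_3\zeta-\big(p(\rho)-p(\rb)-c^2\phi\big)e_3,\qquad N^1=-\phi\,(\nu\zeta_1,\nu\zeta_2,\nt\zeta_3).
\]
These are smooth functions of $W$ that vanish to second order at $0$. Let $\Phi=\Phi_0-\int_0^t\psi_3^\flat\,ds$, so that $\p_3\Phi=\phi^\flat$, and put
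\begin{equation}\label{q}
q=W^\flat-(0,\Phi\,\p_3U).
\end{equation}
We average \eqref{cons} over $\T^2$ and use the identity
\[
(\p_t-\nu\p_3^2)(\Phi\p_3U)=-\psi_3^\flat\p_3U-\nu\p_3\phi^\flat\p_3U-2\nu\phi^\flat\p_3^2U .
\]
This gives
\begin{equation}\label{qeq}
\begin{gathered}
\p_t\phi^\flat+\p_3\psi_3^\flat=0,\qquad \p_t\psi_3^\flat+c^2\p_3\phi^\flat-\nt\p_3^2\psi_3^\flat=\p_3N_3,\\
\p_tq_\perp-\nu\p_3^2q_\perp=\p_3\big(N_\perp+\nu\phi^\flat\p_3U\big).
\end{gathered}
\end{equation}

Let $P$ be the Fourier multiplier in $x_3$ with an even smooth symbol $\chi$ that equals $1$ near $0$ and is supported in $|\xi|\le\min(1,c/\nt)$. The symbol of $\Av$ does not vanish there, so
\begin{equation}\label{PD}
P=P_1\Av,\qquad \p_3P=P_1D,
\end{equation}
where $P_1$ has a Schwartz kernel of integral one. In particular, $P$ maps a $1$-periodic function to its mean. We split
\[
W=\Wl+\Wh,\qquad\Wl:=PW^\flat .
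\]
Let $G(t)=G_\parallel(t)\oplus G_\perp(t)$ be the Green function of the left sides of \eqref{qeq}, with its symbol multiplied by a smooth cutoff that equals $1$ on $\operatorname{supp}\chi$ and is supported in $|\xi|<2c/\nt$.

\begin{Lem}\label{LG}
For $r\in\{1,\infty\}$, $k\ge0$ and $v\in\R^4$,
\[
\nm{\p_3^kG}_{L^r}+\tau^{\frac12}\nm{\p_t\p_3^kG}_{L^r}\lesssim\tau^{-\frac k2-\frac12(1-\frac1r)},\qquad \liminf_{t\to\infty}t^{\frac12}\Li{G(t)v}\gtrsim|v| .
\]
\end{Lem}

\begin{proof}
The block $G_\perp$ is a truncated heat kernel. Up to the cutoff, the symbol of $G_\parallel$ is $\sum_\pm e^{\lambda_\pm t}E_\pm(\xi)$, where
\[
\lambda_\pm=-\tfrac12\nt\xi^2\pm i\xi\big(c^2-\tfrac14\nt^2\xi^2\big)^{1/2}
\]
and $E_\pm$ are smooth projections with $E_++E_-=I$. After the translation $e^{\pm ic\xi t}$ is removed, each term $s(\xi,t)$ has fixed compact support and satisfies $|s|+\tau^{-1/2}|\p_\xi s|\lesssim e^{-\nt\xi^2t/4}$. Its kernel is bounded in $L^\infty$ by $C\Lo s$ and in $L^1$ by $C\nm s_{L^2}^{1/2}\nm{\p_\xi s}_{L^2}^{1/2}$. Each derivative in $x_3$ or $t$ adds a factor $O(|\xi|)$. Finally, rescaling $\xi$ shows that $t^{1/2}G_\parallel$, evaluated at $x_3=\mp ct$, tends to $(2\pi\nt)^{-1/2}E_\pm(0)$.
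\end{proof}

For functions of $(x_3,t)$, define at each time
\[
[f]=\Lo f+\tau^{\frac12}\Li f+\omega^{-1}\big(\Lo{\p_3f}+\tau^{\frac12}\Li{\p_3f}\big),\qquad \{F\}=\tau^{\frac12}\Lo F+\tau\Li F .
\]

\begin{Lem}\label{LD}
Let $q^F=\int_0^t\p_3G(t-s)*F(s)\,ds$ and $q^J=G(t)*f+\int_0^tG(t-s)*J(s)\,ds$.
\begin{itemize}
\item[(i)] For $\vartheta\in\{0,\frac13\}$, $\tau^\vartheta[q^F](t)\lesssim\sup_{s\le t}(1+s)^\vartheta\{F\}(s)$. If $\{F\}$ is bounded, then $\limsup[q^F]\lesssim\limsup\{F\}$ as $t\to\infty$.
\item[(ii)] If $f\in L^1$ and $\Lo J\le C_J\tau^{-5/4}$, then $[q^J]\lesssim\Lo f+C_J$. Moreover $[q^J-Gv]\to0$, where $v=\int f+\int_0^\infty\!\int J$.
\item[(iii)] If in addition $v=0$, $\langle x_3\rangle f\in L^1$ and $\Lo{\langle x_3\rangle J}=O(e^{-\alpha t})$, then $[q^J]=O(\tau^{-1/2})$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) Use the $L^1$ norm of $F$ for $s\le t/2$ and the $L^1$ norm of the kernel for $s\ge t/2$. By Lemma \ref{LG}, $\nm{\p_3^kq^F}_{L^r}$ is bounded by the supremum in (i) times
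\[
\tau^{-\frac{k+1}2-\frac12(1-\frac1r)}\int_0^{t/2}(1+s)^{-\frac12-\vartheta}ds+\tau^{-\frac12-\vartheta-\frac12(1-\frac1r)}\int_0^{t/2}(1+s)^{-\frac{k+1}2}ds .
\]
For $k=0,1$ this is $\lesssim\omega^k\tau^{-\vartheta-\frac12(1-\frac1r)}$. A bounded interval of times $s$ contributes $O(\tau^{-1/2})$ to $[q^F]$, which gives the second claim.

(ii), (iii) The bound on $[q^J]$ follows from $\int_0^t(1+t-s)^{-l}(1+s)^{-9/8}ds\lesssim\tau^{-l}$ for $0\le l\le1$. The same inequality shows that the times $s\ge S$ contribute $O(C_JS^{-1/8})$. For $s\le t/2$, the mean value theorem gives
\[
\Big[G(t-s)*f-G(t)\int f\Big]\lesssim\tau^{-1/2}\Lo{(s+|x_3|)f}.
\]
We apply this to $f$ and to $J(s)$. It yields (iii) directly, and the limit in (ii) by density and dominated convergence.
\end{proof}

\section{A Priori Estimates}\label{S3}

Given $\delta\in(0,1)$, choose $T_0\ge2$ so that $\nm{\p_3U}_{1+\beta}\le\delta$ for $t\ge T_0$ and all profiles satisfying \eqref{M}. All solutions in this section satisfy $X\le\delta$ on $[T_0,T]$. We take $\delta$ small enough for Lemmas \ref{L1} and \ref{L2} and for restarting Proposition \ref{Ploc}. After these two lemmas, $\delta$ and $T_0$ are fixed.

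We use the following facts from \cite[Chapters 2 and 3]{BCD}, together with the usual interpolation and composition estimates. First,
\begin{equation}\label{prod}
\begin{aligned}
\nm{f_1f_2}_s&\lesssim\Li{f_1}\nm{f_2}_s+\nm{f_1}_s\Li{f_2}&&(s>0),\\
\nm{f_1f_2}_s&\lesssim\nm{f_1}_r\nm{f_2}_s&&(s<0<r+s).
\end{aligned}
\end{equation}
Second, if $\p_tf+u\cdot\nabla f=f_1$ and $s\in\{\beta,1+\beta\}$, then
\begin{equation}\label{tr}
\nm{f(t)}_s\le e^{C\int_0^t\nm{\nabla u}_\beta}\nm{f(0)}_s+\int_0^te^{C\int_{t'}^t\nm{\nabla u}_\beta}\nm{f_1(t')}_s\,dt' .
\end{equation}
Third, let $\mathcal A$ be $\Lc$ or a positive multiple of $\Delta$, and let $\Delta_j$ be the dyadic blocks. Then
\begin{equation}\label{heat}
\Li{e^{t\mathcal A}f}\lesssim\Li f,\qquad\Li{\Delta_je^{t\mathcal A}f}\lesssim e^{-c_14^jt}\Li{\Delta_jf}\quad(j\ge0).
\end{equation}
For $\Lc$, the first bound holds because the kernel is self-similar and Schwartz. The second follows from the scalar case by the Helmholtz decomposition.

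\subsection{Estimates of Higher-Order Derivatives}

\begin{Lem}\label{L1}
There is $\alpha_1>0$ such that, for $T_0\le t\le T$,
\[
X(t)\lesssim e^{-\alpha_1(t-T_0)}X(T_0)+\sup_{T_0\le s\le t}e^{-\alpha_1(t-s)}\ul{W(s)} .
\]
\end{Lem}

\begin{proof}
Let $\alpha_1\le\frac14\min(1,c^2/\nt)$, and write $f^*=\sup_{T_0\le s\le t}e^{\alpha_1(s-T_0)}f(s)$. By \eqref{heat}, a solution of $\p_tf-\mathcal Af+f=f_1$ satisfies
\begin{equation}\label{mr}
\nm f_{s+2}^*\lesssim\nm{f(T_0)}_{s+2}+\nm{f_1}_s^* .
\end{equation}
The effective flux $E=d-c^2\phi/\mt$ solves
\[
\p_tE-\nt\Delta E=-\dv\big(u\cdot\nabla\zeta+\zeta_3\p_3U-kLu\big)-\Delta\Big(h-\frac{c^2}{\rb}\phi\Big)+\frac{c^2}{\mt}(u\cdot\nabla\phi+\rho d),
\]
and the density solves
\[
\p_t\phi+u\cdot\nabla\phi+\frac{c^2}{\nt}\phi=-\rb E-\phi d .
\]
Put $X_0=\nm\phi_{W^{1,\infty}}+\nm\zeta_{1+\beta}$. In the norm $\nm\cdot_{\beta-1}$, both $E$ and the right side of its equation are $\lesssim X_0+\delta X$. Also $\nm g_\beta\lesssim\nm\phi_{1+\beta}+X_0$ and $\nm{\nabla u}_\beta\lesssim\delta$. Hence \eqref{mr} and \eqref{tr} give
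\begin{align*}
\nm E_{1+\beta}^*&\lesssim X(T_0)+X_0^*+\delta X^*,\\
\nm\phi_{1+\beta}^*&\lesssim X(T_0)+\nm E^*_{1+\beta}+\delta X^*,\\
\nm\zeta_{2+\beta}^*&\lesssim X(T_0)+\nm\phi_{1+\beta}^*+X_0^* .
\end{align*}
By interpolation, $X_0\le\delta X+C_\delta\ul W$. For small $\delta$, the terms $\delta X^*$ are absorbed.
\end{proof}

\subsection{Estimates of Differences}

Let $\eta_j=(1+\delta^2(x_3-j)^2)^{-1}$. For fixed $\delta$ we have $\sup_j\nm{\eta_jf}\sim\ul f$ and $\sum_j\nm{\eta_jf}\sim\am f$.

\begin{Lem}\label{L2}
For two solutions, put
\[
S_j=\nm{\eta_j(\hat W^{\rm lo}-\Wl)}+(X+\hat X)\sum_{k\le2}\nm{\eta_j\p_3^kB}.
\]
Then, after decreasing $\alpha_1$ if necessary, for $T_0\le t\le T$,
\[
\nm{\eta_j(\hat W-W)(t)}\lesssim e^{-\alpha_1(t-T_0)}\nm{\eta_j(\hat W-W)(T_0)}+\int_{T_0}^te^{-\alpha_1(t-s)}S_j(s)\,ds .
\]
\end{Lem}

\begin{proof}
Drop the index $j$. Put $(A,Z)=\eta(a,z)$, $\Nc_0=\nm A+\nm Z$ and $\Nc_1=\Nc_0+\nm{\nabla Z}$. Then $\Nc_0\sim\nm{\eta(\hat W-W)}$. We have $|\eta'|+|\eta''|\lesssim\delta\eta$ and $U\cdot\nabla\eta=0$. Moreover $\phi$, $\zeta$, $\nabla\phi$, $\nabla u$ and $Lu$ are $O(\delta)$ for both solutions. Thus \eqref{diff} gives
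\begin{gather*}
\p_tA+u\cdot\nabla A+\rb\dv Z=f_0,\qquad \p_tZ+U\cdot\nabla Z+\frac{c^2}{\rb}\nabla A-\Lc Z=f_1+\dv f_2,\\
\nm{f_0}+\nm{f_1}\lesssim\delta\Nc_1+S,\qquad\nm{f_2}\lesssim\delta\Nc_1 .
\end{gather*}
Here $f_2$ comes from writing $\eta kLz$ and $\eta\nabla(\hat h-h-c^2a/\rb)$ in divergence form, and all terms containing $B$ are put in $f_0$ and $f_1$. Since $\dv U=0$, the basic energy estimate is
\begin{equation}\label{en1}
\frac12\frac d{dt}\Big(\frac{c^2}{\rb^2}\nm A^2+\nm Z^2\Big)+\min(\nu,\nt)\nm{\nabla Z}^2\lesssim\delta\Nc_1^2+S\Nc_0 .
\end{equation}

Let $\Gamma=\nabla(1-\Delta)^{-1}$ and $\nm A_*^2=\langle\nabla A,\Gamma A\rangle$. The operator $\Gamma$ maps $L^2$ to $H^1$, and $\Gamma\dv$ is bounded on $L^2$. Writing $u\cdot\nabla A=\dv(uA)-dA$, we get
\begin{equation}\label{en2}
\frac d{dt}\langle Z,\Gamma A\rangle+\frac{c^2}{\rb}\nm A_*^2\lesssim\nm Z_{H^1}\Nc_1+\delta\Nc_1^2+S\Nc_0 .
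\end{equation}
The terms containing the large velocity $U$ are included in $\nm Z_{H^1}\Nc_1$.

Put $\Nc_{\rm lo}=\nm{P(A,Z)^\flat}$. By Plancherel's theorem on $\T^2\times\R$,
\[
\nm A^2\lesssim\nm A_*^2+\Nc_{\rm lo}^2,\qquad \nm Z^2\lesssim\nm{\nabla Z}^2+\Nc_{\rm lo}^2 .
\]
We add $\kappa$ times \eqref{en2} to \eqref{en1}, with $\kappa$ small and independent of $\delta$, and use Young's inequality. This gives a functional $\mathcal E\sim\Nc_0^2$ and a constant $c_2>0$ with
\[
\mathcal E'+c_2\Nc_1^2\lesssim\Nc_{\rm lo}^2+\delta\Nc_1^2+S\Nc_0 .
\]

Since $|\eta(x_3)/\eta(y_3)-1|\lesssim\delta\langle x_3-y_3\rangle^2$, we have $\nm{P(\eta f)-\eta Pf}\lesssim\delta\nm{\eta f}$. Also $\rb z=\hat\psi-\psi+O(\delta)(|a|+|z|)$. Therefore $\Nc_{\rm lo}\lesssim S+\delta\Nc_0$. As $\Nc_{\rm lo}\lesssim\Nc_0$, for small $\delta$ we obtain $\mathcal E'+2\alpha_1\mathcal E\lesssim S\sqrt{\mathcal E}$. Integration of this inequality for $\sqrt{\mathcal E}$ proves the lemma.
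\end{proof}

\subsection{Estimates of Zero Modes}

Consider any splitting $\p_3PN[W]=\p_3F+J$. Let $q^F$ and $q^J$ be as in Lemma \ref{LD}, with the sources $(0,F)$ and $(0,J)$ and with $f=Pq(0)$. Here $q(0)=W_0^\flat-(0,\Phi_0\,dU_0)$. By \eqref{qeq},
\begin{equation}\label{duh}
\begin{gathered}
\Wl_\parallel=(q^J+q^F)_\parallel,\qquad \Wl_\perp=(q^J+q^F)_\perp+I+P(\Phi\p_3U),\\
I:=\nu\int_0^t\p_3G_\perp(t-s)*P(\phi^\flat\p_3U)(s)\,ds .
\end{gathered}
\end{equation}
For $x_3\in[j,j+1]$ we have $\Av W_0^\flat(x_3)=\int_{Q_j}W_0+\int_j^{x_3}DW_0^\flat$. Hence $\Lo{\Av W_0^\flat}+\Li{\Phi_0}\lesssim\e$, and $\Lo{Pq(0)}\lesssim\e$.

Put $K(t)=[\Wl](t)$. First take $F=0$. By \eqref{PD}, $\Lo J\lesssim\Li W\am{DW}$. Iteration of \eqref{Lip} shows that $\am{DW}$ is bounded on $[0,T]$. So \eqref{duh}, \eqref{Ub} and Bernstein's inequality show that $K$ is bounded on $[0,T]$ and continuous on $(0,T]$. Together with \eqref{DT}, they also give, for any fixed $T_1$,
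\begin{equation}\label{KT}
\sup_{t\le T_1}\big(K+\Li\Phi\big)\le C_{T_1}\e\qquad\text{if $\e$ is small in terms of }T_1 .
\end{equation}

Fix $\alpha=\alpha_1/2$ in the definition
\[
\Kc(t)=\e e^{-\alpha t}+\sup_{s\le t}e^{-\alpha(t-s)}K(s),
\]
and put $H(t)=\ul{\Wh}$.

\begin{Lem}\label{L3}
On $[0,T]$,
\begin{equation}\label{slave}
\Li W+\mathbf 1_{t\ge1}X\lesssim\tau^{-\frac12}\Kc,\qquad H\lesssim\tau^{-\frac12}\omega\Kc,\qquad\am{DW}\lesssim\omega\Kc,
\end{equation}
and
\begin{equation}\label{coup}
[P(\Phi\p_3U)]+\{P(\phi^\flat\p_3U)\}\lesssim[\Wl_\parallel]+\omega\Kc .
\end{equation}
Consequently, for $\vartheta\in\{0,\frac13\}$ and every splitting,
\begin{equation}\label{key}
\sup_{s\le t}(1+s)^\vartheta K(s)\lesssim\sup_{s\le t}(1+s)^\vartheta\big([q^J]+\{F\}+\omega\Kc\big)(s).
\end{equation}
\end{Lem}

\begin{proof}
For $t\le T_0$, \eqref{slave} follows from Proposition \ref{Ploc} and \eqref{DT}. For $t\ge T_0$ we apply Lemma \ref{L2} three times.

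First take $\hat W=0$ and $\hat U=U$. Then $S_j\lesssim\Li\Wl\le\tau^{-1/2}K$, so $\ul W\lesssim\tau^{-1/2}\Kc$. Lemma \ref{L1} gives the first bound.

Next take $(\hat W,\hat U)=(W,U)(\cdot+y)$ with $|y_3|\le1$. Then $S_j\lesssim\Li{\p_3\Wl}+\tau^{-1/2}X\lesssim\tau^{-1/2}\omega\Kc$. The triangle inequality then gives $\ul{D_yW}\lesssim\langle y_3\rangle\tau^{-1/2}\omega\Kc$ for all $y$. If $\check\chi$ is the kernel of $P$, then $\Wh=-\int_\Omega\check\chi(y_3)D_{-y}W\,dy$. This proves the second bound.

Finally take $y=e_3$ and sum in $j$. Since $\am{Df}\lesssim\Lo{\p_3f}$ for functions of $x_3$, \eqref{Ub} gives $\sum_jS_j\lesssim\Lo{\p_3\Wl}+X\lesssim\omega\Kc$. This proves the third bound.

For $t\le1$, \eqref{coup} follows from \eqref{KT}, \eqref{DT}, $\Lo{\p_3U}\lesssim1$ and Bernstein's inequality. Let $t\ge1$, and denote the right side of \eqref{coup} by $\Xi$. The function $P\psi_3^\flat$ is integrable and band-limited, so it vanishes at $-\infty$. Hence $P\Phi=\int_{-\infty}^{x_3}P\phi^\flat$. Also, $(1-P)\Phi$ is the convolution of $\phi^\flat$ with the kernel of $(1-\chi)/(i\xi)$, which is bounded and decays rapidly. It follows that
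\begin{equation}\label{Phi}
\Li\Phi\lesssim\Lo{P\phi^\flat}+H\lesssim\Xi,\qquad\ul{\phi^\flat}\lesssim\Li{P\phi^\flat}+H\lesssim\tau^{-1/2}\Xi .
\end{equation}
Now \eqref{coup} follows from \eqref{Ub}, the bounds $\am{\p_3U}\lesssim1$ and $\Li{Pf}\lesssim\ul f$, and the identity $\p_3(\Phi\p_3U)=\phi^\flat\p_3U+\Phi\p_3^2U$.

To obtain \eqref{key}, apply Lemma \ref{LD}(i) first to $\Wl_\parallel$ in \eqref{duh}, and then to $\Wl_\perp$ using \eqref{coup}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pap}]
We choose
\begin{equation}\label{split}
F=PN[W]-PN[\Wh],\qquad J=\p_3PN[\Wh].
\end{equation}
Since $\Li\Wh\lesssim\Li W$, we have $|N^i(W)-N^i(\Wh)|\lesssim\Li W|\Wl|$. Therefore
\begin{equation}\label{Fb}
\{F\}\lesssim\Kc^2 .
\end{equation}
The function $N^i(\Wh)$ need not be integrable, but $DN^i(\Wh)$ is. By \eqref{PD}, the Cauchy--Schwarz inequality on each $Q_j$, and \eqref{slave},
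\begin{equation}\label{Jb}
\Lo J\lesssim\sum_{i=0,1}\Lo{DN^i(\Wh)}\lesssim H\am{DW}\lesssim\tau^{-\frac12}\omega^2\Kc^2\lesssim\tau^{-\frac54}\Kc^2 .
\end{equation}
Let $K^*(t)=\sup_{s\le t}K(s)$, so that $\Kc\le\e+K^*$. Lemma \ref{LD}(ii) and \eqref{key} give
\[
K^*\le C\Big(\e+(\e+K^*)^2+\sup_{s\le t}\omega\Kc\Big).
\]
Fix $T_1\ge T_0$ with $C\omega\le\frac12$ on $[T_1,\infty)$, and use \eqref{KT} on $[0,T_1]$. This yields $K^*\lesssim\e+(K^*)^2$. By continuity, $K^*\lesssim\e$ if $\e_0$ is small. The proposition now follows from \eqref{slave}.
\end{proof}

\section{Decay Rates}\label{S4}

In this section we prove Theorem \ref{T2}.

\textit{Step 1. Global existence and \eqref{decay}.} For small $\e_0$, Proposition \ref{Ploc} gives a solution on $[0,T_0]$ with $X(T_0)\le\delta$. Suppose that the solution exists up to $T\ge T_0$ with $X\le\delta$ on $[T_0,T]$. Then $X(T-1)\lesssim\e$ by Proposition \ref{Pap}. Restarting at $T-1$ extends the solution to $T+1$, with $X\lesssim\e$ on $[T,T+1]$, and hence with $X\le\delta$. So the solution is global and $\Kc\lesssim\e$. The first estimate in \eqref{decay} follows from \eqref{slave}.

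Next apply Lemma \ref{L2} to the translate by $y=(y_\perp,0)$. Then $S_j=0$, so $\ul{D_y(\phi,\zeta)}\lesssim\e e^{-\alpha_1t}$. Interpolating with $X\lesssim\e$ and averaging over $y_\perp$ gives the second estimate in \eqref{decay}.

\textit{Step 2. The far fields.} Step 1 applies to the data $W_{0\pm}$ with the constant profiles $U_\pm$. The resulting solutions $W_\pm$ are periodic by uniqueness, and they have mean zero by \eqref{cons}. Thus $W^{\rm lo}_\pm=0$, and \eqref{slave} gives
\begin{equation}\label{per}
\Li{W_\pm}+\mathbf 1_{t\ge1}X_\pm\lesssim\e e^{-\alpha t}.
\end{equation}
In particular $\Pi_\pm$ is well defined. By iterating \eqref{Lip}, we see that $W(\cdot+je_3,t)\to W_\pm(\cdot,t)$ locally uniformly as $j\to\pm\infty$. Hence $PN[W]\to\int_{\T^3}N^0(W_\pm)\,dx$ as $x_3\to\pm\infty$. For any splitting with $F,J\in L^1(\R)$ it follows that $\int_0^\infty\!\int J=\Pi_--\Pi_+$. By \eqref{mass},
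\begin{equation}\label{tot}
\int Pq(0)+\int_0^\infty\!\!\int(0,J)=\mm .
\end{equation}

\textit{Step 3. Proof of \eqref{exact}.} Use the splitting \eqref{split}, and put $\ell=\limsup K=\limsup\Kc\lesssim\e$. By \eqref{Jb}, \eqref{tot} and Lemma \ref{LD}(ii), $[q^J-G\mm]\to0$. Then \eqref{duh}, \eqref{Fb}, \eqref{coup} and Lemma \ref{LD}(i) give
\begin{equation}\label{lims}
\limsup\,[\Wl_\parallel-G_\parallel\mm_\parallel]\lesssim\ell^2,\qquad\limsup\,[\Wl_\perp-G_\perp\mm_\perp]\lesssim\ell^2+|\mm_\parallel| .
\end{equation}
Thus $\ell\lesssim|\mm|+\ell^2$, and so $\ell\lesssim|\mm|$. With \eqref{slave}, this is the upper bound in \eqref{exact}.

Let $\ell_0=\liminf t^{1/2}\Li\Wl$. By \eqref{lims} and Lemma \ref{LG},
\[
|\mm_\parallel|\lesssim\ell_0+\ell^2,\qquad|\mm_\perp|\lesssim\ell_0+\ell^2+|\mm_\parallel| .
\]
Since $\ell^2\lesssim\e|\mm|$, we get $|\mm|\lesssim\ell_0$. The lower bound follows, because $\Li\Wl\lesssim\Li{(\phi,\zeta)^\flat}+\Li W^2$.

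\textit{Step 4. The case $\mm=0$.} Assume also \eqref{exploc}. In this step, constants may depend on the data. Step 3 shows that $\Kc\to0$.

Let $W_\infty=W_\pm$ for $\pm x_3>0$. Iterating \eqref{Lip} with $\eta=e^{-\langle x_3-j\rangle}$ gives $\nm{DW}_{L^\infty(Q_j)}\lesssim e^{Ct-\theta|j|}$. Summation yields
\begin{equation}\label{far}
|W-W_\infty|\lesssim e^{Ct-\theta|x_3|}.
\end{equation}
We now use the splitting
\[
F=PN[W]-PN[W_\infty],\qquad J=\p_3PN[W_\infty].
\]
The functions $DN^i(W_\infty)$ are supported in $Q_{-1}$. Hence $\Lo{\langle x_3\rangle J}\lesssim e^{-\alpha t}$ by \eqref{PD} and \eqref{per}. Also $\langle x_3\rangle Pq(0)\in L^1$ by \eqref{exploc}. So \eqref{tot} and Lemma \ref{LD}(iii) give $[q^J]\lesssim\tau^{-1/2}$.

To estimate $F$, take $C_1$ large. Use \eqref{far} for $|x_3|\ge C_1\tau$. For $|x_3|\le C_1\tau$, use \eqref{per} and $|N^i(W)|\lesssim|\Wl|^2+|\Wh|^2$. This gives
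\[
\Lo F\lesssim\Li W\Lo\Wl+\tau H^2+e^{-\alpha t},\qquad\Li F\lesssim\Li W^2+e^{-\alpha t}.
\]
By \eqref{slave}, $\{F\}\lesssim\Kc^2+\tau^{-1}$. Then \eqref{key} with $\vartheta=\frac13$ implies
\[
\sup_{s\le t}(1+s)^{\frac13}\Kc(s)\lesssim1+\sup_{s\le t}(\Kc+\omega)(s)\,(1+s)^{\frac13}\Kc(s).
\]
Since $\Kc+\omega\to0$, we conclude that $\Kc\lesssim\tau^{-1/3}$. Consequently
\begin{equation}\label{better}
\Lo F\lesssim\tau^{-\frac76},\qquad\Li F+\Li W^2\lesssim\tau^{-\frac53},\qquad H+\Li{\p_3\Wl}\lesssim\tau^{-\frac54}.
\end{equation}
Now $\Lo F$ is integrable in time. Splitting the integral for $q^F$ at $t/2$ gives $\Lo{q^F}+\tau^{1/2}\Li{q^F}\lesssim\tau^{-1/2}$. By \eqref{duh} and \eqref{Phi},
\begin{equation}\label{ac}
\Lo{\Wl_\parallel}+\Li\Phi\lesssim\tau^{-\frac12},\qquad\Li{\Wl_\parallel}+\ul{\phi^\flat}+\Li{P(\Phi\p_3U)}\lesssim\tau^{-1}.
\end{equation}

It remains to prove $\Li I\lesssim t^{-1}$ for $t\ge2$. The times $s\le1$ contribute $O(t^{-1})$. So do the times $s\ge t/2$, where $\Li{P(\phi^\flat\p_3U)}\lesssim t^{-3/2}$. On $[1,t/2]$ a direct estimate would lose a logarithm, and we use the momentum equation instead.

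Let $\Psi=\int_{-\infty}^{x_3}P\psi_3^\flat$. Then $\Li\Psi\lesssim\tau^{-1/2}$ by \eqref{ac}, and \eqref{qeq} gives
\[
\p_t\Psi+c^2P\phi^\flat=\nt\p_3P\psi_3^\flat+PN_3-PN_3|_{x_3=-\infty}.
\]
By \eqref{better}, $\phi^\flat=-c^{-2}\p_t\Psi+R$ with $\ul R\lesssim\tau^{-5/4}$. The norm $\Lo{R\,\p_3U}\lesssim\ul R\am{\p_3U}$ is integrable over $[1,\infty)$, so $R$ contributes $O(t^{-1})$.

For the other term, put $\mathcal G=\p_3PG_\perp$. Then $\Li{\mathcal G}\lesssim\tau^{-1}$ and, by the heat equation, $\Li{\p_t\mathcal G}\lesssim\tau^{-2}$. Also $\Lo{\p_s\p_3U}\lesssim s^{-1}$. An integration by parts in $s$ gives
\[
\Big\|\int_1^{t/2}\mathcal G(t-s)*(\p_s\Psi\,\p_3U)\,ds\Big\|_{L^\infty}\lesssim t^{-1}+\int_1^{t/2}\big(t^{-2}s^{-\frac12}+t^{-1}s^{-\frac32}\big)ds\lesssim t^{-1}.
\]
Therefore $\ul W\lesssim\Li\Wl+H\lesssim\tau^{-1}$, and Lemma \ref{L1} gives $X\lesssim\tau^{-1}$. This completes the proof of Theorem \ref{T2}.\qed

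\section{Periodic and Localized Perturbations}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
The waves \eqref{wave} satisfy \eqref{M} with $M=3|\ub|$ for all $\Lambda\ge0$. For the data \eqref{icp} we have $W_0=(v_0,w_0-v_0U_0)$. Since $(v_0,w_0)$ is periodic with mean zero,
\[
\dv(v_0U_0)=U_0\cdot\nabla v_0,\qquad\mathfrak d_j\lesssim\Li{v_0}\,|dU_0|([j,j+2]).
\]
Thus $\nm{W_0}_{\mathcal X}\lesssim\e$ uniformly in $\Lambda$, and \eqref{exploc} holds. The primitive $\Phi_0$ is periodic with mean zero, so
\[
\int_\R\Av(v_0^\flat U_0)\,dx_3+\int_\R\Phi_0\,dU_0=\int_\R\p_3\Av(\Phi_0U_0)\,dx_3=0 .
\]
Hence $\mm=(0,\Pi_--\Pi_+)$, and Theorem \ref{T2} gives \eqref{decay} and the alternative (a), (b). If $v_0=0$, then $W_{0+}=W_{0-}$. In this case $W_\pm(x\pm\ub t,t)$ coincide by Galilean invariance, and $\Pi_+=\Pi_-$.

We turn to the examples. Let $\varkappa=2\pi$, and take data of the form $\e$ times a fixed function. By \eqref{per} and compactness, $\e^{-1}W_\pm(x\pm\ub t,t)$ converges as $\e\to0$ to the solution of the system linearized at rest. The convergence is locally uniform for $t>0$, with the uniform bound $Ce^{-\alpha t}$. The linearized density $\varphi_\pm$ solves
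\[
\p_t^2\varphi-\nt\Delta\p_t\varphi-c^2\Delta\varphi=0 .
\]
Let $\mathsf b$ be the solution of $\mathsf b''+\nt\varkappa^2\mathsf b'+c^2\varkappa^2\mathsf b=0$ with $\mathsf b(0)=0$ and $\mathsf b'(0)=1$. Multiplying this equation by $\mathsf b'$ and by $\mathsf b$, and taking its Laplace transform, we find
\begin{equation}\label{ode}
\int_0^\infty\mathsf b^2\,dt=\frac1{2\nt c^2\varkappa^4},\qquad\int_0^\infty e^{-\nu\varkappa^2t}\,\mathsf b\,dt=\frac1{\varkappa^2\big(c^2+\nu(\nu+\nt)\varkappa^2\big)} .
\end{equation}

\textit{Case (a) occurs.} We may assume $\ub_1\ne0$. Take
\[
v_0=\e\cos\varkappa x_1,\qquad w_0=v_0\ub .
\]
Then $W_{0+}=(v_0,0)$ and $W_{0-}=(v_0,2v_0\ub)$. Both periodic solutions depend only on $(x_1,t)$ and have $u_{3\pm}=0$. Since $\phi_\pm$ has mean zero,
\[
\Pi_{3\pm}=\tfrac12p''(\rb)\,\e^2\int_0^\infty\!\!\int_{\T^3}\varphi_\pm^2\,dx\,dt+o(\e^2).
\]
Here $\varphi_+$ is a multiple of $\cos\varkappa x_1$ at each time, and $\varphi_-=\varphi_++2\varkappa\ub_1\mathsf b(t)\sin\varkappa x_1$. By \eqref{ode},
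\[
\Pi_{3-}-\Pi_{3+}=\frac{p''(\rb)\,\ub_1^2}{8\pi^2\nt c^2}\,\e^2+o(\e^2),
\]
which is nonzero for small $\e$.

\textit{The rate $t^{-1}$ is attained.} Fix $\Lambda\ge0$; constants may now depend on it. Take
\[
v_0=0,\qquad w_0=\e\sin(\varkappa x_3)\,e_3 .
\]
The solution is planar, and $(\phi,\psi_3)$ solves a closed system that does not involve $U$. Hence $(\phi,\psi_3)=(\phi_\pm,\psi_{3\pm})$ is periodic and $O(\e e^{-\alpha t})$. Since $P\phi=0$, also $\Phi=O(\e e^{-\alpha t})$. Moreover $\psi_{\perp\pm}=0$ and $q_\perp(0)=0$.

As $DW_0=0$, \eqref{Lip} shows that the constant in \eqref{far} is $O(\e)$. Together with $|\zeta_\perp|\lesssim\e$, this gives $\Lo{\zeta_\perp}\lesssim\e\tau$. By \eqref{qeq},
\[
Pq_\perp=\int_0^t\p_3G_\perp(t-s)*P\Sigma(s)\,ds,\qquad\Sigma=\nu\phi\,\p_3U-\psi_3\zeta_\perp-\nu\p_3(\phi\zeta_\perp),
\]
and $\Lo{P\Sigma}$ decays exponentially. Dominated convergence yields $t\Li{Pq_\perp-\p_3G_\perp(t)\mm_1}\to0$, where
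\[
\mm_1=\int_0^\infty\!\!\int_\R P\Sigma\,dx_3dt=\nu\int_0^\infty\!\!\int_\R\phi\,\p_3U\,dx_3dt+O(\e^2).
\]
In this example $\varphi_\pm=-\varkappa\,\mathsf b(t)\cos\varkappa x_3$, and $\int_\R\cos(\varkappa x_3)\p_3U\,dx_3=2\ub\,e^{-\nu\varkappa^2(t+\Lambda)}$. By \eqref{ode},
\[
\mm_1=-\frac{2\nu e^{-\nu\varkappa^2\Lambda}}{\varkappa\big(c^2+\nu(\nu+\nt)\varkappa^2\big)}\,\e\,\ub_\perp+o(\e),
\]
which is nonzero for small $\e$. Since $\Li{\p_3G_\perp(t)}\sim t^{-1}$ for large $t$ and $\rho\zeta_\perp=q_\perp+\Phi\p_3U$, we conclude that $\liminf t\Li{\zeta_\perp}>0$.
\end{proof}

\textit{Localized perturbations.} Suppose that $(\rho,m)(x,0)=(\rb,\rb U_0)+f$, where $f\in H^3(\Omega)$ and $\langle x_3\rangle^{3/2}f\in L^2(\Omega)$. Put $r=\frac12-\frac\beta3$, so that $r>\frac13$. By interpolation,
\[
\nm f_{C^\beta(Q_j)}\lesssim\nm f_{L^2(Q_j)}^r\nm f_{H^3(Q_j)}^{1-r}.
\]
Since $\langle j\rangle^{-3r/2}\in\ell^2$, H\"older's inequality gives $\nm{W_0}_{\mathcal X}\lesssim\nm{\langle x_3\rangle^{3/2}f}+\nm f_{H^3}$. Thus Theorem \ref{T2} applies to small $f$, uniformly in $\Lambda\ge0$.

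\appendix
\section{Local Existence and Dependence on the Data}

\begin{proof}[Proof of Proposition \ref{Ploc}]
It suffices to treat one small $T\le1$ that depends only on $M$ and the fixed constants. The general case follows by restarting at multiples of $T/2$. Write $|f|_{\theta,s}=\sup_{0<t\le T}t^\theta\nm{f(t)}_s$.

\textit{Linear estimates.} Let $\p_tf-\mathcal Af=f_1$ and $f(0)=f_0$. For $0<r\le s<1$,
\begin{align}
\sup_t\Li f+|f|_{\frac{1+r}2,1+r}&\lesssim\Li{f_0}+|f_1|_{\frac{1+s}2,s-1},\label{A1}\\
|f|_{1+\frac\beta2,2+\beta}&\lesssim\Li{f_0}+|f_1|_{\sigma,b-1}+|f_1|_{1+\frac\beta2,\beta},\label{A2}\\
|f|_{\sigma,1+\beta}&\lesssim\Li{f_0}+|f_1|_{\sigma,\beta-1}.\label{A3}
\end{align}
Indeed, \eqref{heat} and the inequality $\int_0^t4^je^{-c_14^j(t-t')}t'^{-\theta}dt'\lesssim t^{-\theta}$, valid for $0\le\theta<1$, give \eqref{A3} and the H\"older bound in \eqref{A1} for $r=s$. The $L^\infty$ bound follows from $\int_0^t(t-t')^{-\frac{1-s}2}t'^{-\frac{1+s}2}dt'\lesssim1$, and the case $r<s$ follows by interpolation. For \eqref{A2}, use the first norm of $f_1$ on $(0,t/2)$ and the second on $(t/2,t)$.

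\textit{Bounds.} Let $R_\phi=|\phi|_{0,1+\beta}$ and
\[
R_\zeta=\sup_t\Li\zeta+|\zeta|_{1+\frac\beta2,2+\beta}+|d|_{\sigma,1+\beta},
\]
and suppose that both are small. By interpolation and \eqref{Ub}, for $0<s\le2+\beta$,
\[
\nm\zeta_s\lesssim t^{-s/2}R_\zeta,\qquad\nm u_s\lesssim t^{-s/2},\qquad\Li{\nabla\zeta}\lesssim t^{-1/2}R_\zeta .
\]
In particular $\nm{\nabla u}_\beta$ is integrable in time. Since $1-\sigma=\beta/4$, \eqref{tr} gives
\begin{equation}\label{A4}
R_\phi\lesssim n_0+T^{\beta/4}R_\zeta .
\end{equation}
Put $g_1=u\cdot\nabla\zeta+\zeta_3\p_3U$. By \eqref{prod} and $\beta+b>1$,
\begin{gather*}
\Li{g_1}\lesssim t^{-\frac12}R_\zeta,\qquad\nm{g_1}_\beta\lesssim t^{-\frac{1+\beta}2}R_\zeta,\qquad\nm h_{1+\beta}\lesssim R_\phi,\qquad \nm{kLu}_\beta\lesssim t^{-1-\frac\beta2}R_\phi,\\
\nm{kLu}_{b-1}+\nm{\nabla k\cdot Lu}_{b-1}+\nm{k\Delta d}_{\beta-1}\lesssim t^{-\sigma}R_\phi .
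\end{gather*}
Apply \eqref{A1} with $s=b$ and \eqref{A2} to \eqref{pert}, and apply \eqref{A3} to \eqref{deq}. This gives
\begin{equation}\label{A5}
R_\zeta\lesssim n_0+T^{\beta/4}R_\zeta+R_\phi .
\end{equation}
For small $T$, \eqref{A4} and \eqref{A5} imply $R_\phi+R_\zeta\lesssim n_0$.

\textit{Differences.} Let $r_a=|\eta a|_{0,\beta}$ and $r_z=\sup_t\Li{\eta z}+|\eta z|_{\frac{1+\beta}2,1+\beta}$, and define $r_B$ like $r_z$. By \eqref{A1}, $r_B\lesssim\Li{\eta B_0}$. Put $n=n_0+\hat n_0$ and multiply \eqref{diff} by $\eta$.

In the first equation, the right side and the commutator $\zeta_3\eta'a$ are bounded in $\nm\cdot_\beta$ by $Ct^{-\sigma}(r_a+r_z+nr_B)$. So \eqref{tr} gives
\begin{equation}\label{A6}
r_a\lesssim\nm{\eta a_0}_\beta+T^{\beta/4}(r_a+r_z+nr_B).
\end{equation}
In the second equation, the commutator $[\Lc,\eta]z$ and the first four terms on the right are bounded in $L^\infty$ by $Ct^{-1/2}(r_z+nr_B)$. By \eqref{prod}, the remaining terms satisfy
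\begin{gather*}
\nm{\eta\nabla(\hat h-h)}_{\beta-1}\lesssim r_a,\qquad\nm{\eta kL(z+B)}_{\beta-1}\lesssim R_\phi t^{-\frac{1+\beta}2}(r_z+r_B),\\
\nm{\eta(\hat k-k)L\hat u}_{b-1}\lesssim t^{-\sigma}r_a .
\end{gather*}
We use \eqref{A1} with $r=\beta$, taking $s=b$ for the last term and $s=\beta$ for the others. Then
\begin{equation}\label{A7}
r_z\lesssim\Li{\eta z_0}+r_a+(T^{\beta/4}+R_\phi)r_z+nr_B .
\end{equation}
For small $T$ and $n$, \eqref{A6} and \eqref{A7} prove \eqref{Lip}.

In this argument, only the coefficient $k(\phi)$ of the first solution has to be small, provided that $T$ may depend on the size of the second solution. This gives uniqueness in the class \eqref{class}.

\textit{Existence.} Start from $(\phi^0,\zeta^0)=(\phi_0,0)$, and solve the linear problems
\[
(\p_t+u^i\cdot\nabla)\phi^{i+1}=-\rho^i\dv\zeta^i,\qquad(\p_t-\Lc)\zeta^{i+1}=g(\phi^{i+1},\zeta^i)
\]
with the data $(\phi_0,\zeta_0)$. The estimates \eqref{A4} and \eqref{A5} hold for the new iterate, with the $R_\zeta$ of the previous iterate on the right. So the iterates remain of size $O(n_0)$. In the same way, \eqref{A6} and \eqref{A7} with $\eta=1$ and $B=0$ show that successive differences decrease geometrically in $r_a+r_z$. The limit inherits the bounds and solves \eqref{pert}. It is classical for $t>0$ by \eqref{class} and the equations.
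\end{proof}

\end{document}
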